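\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ca}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}
\sloppy
\title{Global lifting of H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global form of the Rothschild--Stein lifting theorem. Every system of H\"ormander vector fields of bounded step, on any manifold, lifts to a free system on a bundle with compact fibers, and the lifted flows preserve a measure on the fibers. As an application, every compact sub-Riemannian manifold is a metric quotient of a compact equiregular one, and its sub-Laplacian is a direct summand of the sub-Laplacian of the latter.
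\end{abstract}

\maketitle

\section{Introduction}
A H\"ormander system on a manifold $M$ is a collection of vector fields $X_1,\ldots,X_m$ whose iterated brackets span the tangent space at every point. Such systems owe their name to the theorem \cite{hor} that the operator $\sum X_i^2$ is hypoelliptic. The linear relations among the brackets usually change from point to point, so that there is no single local model. Rothschild and Stein \cite{rs} overcame this difficulty in 1976 by adding variables. They showed that near any given point of $M$, there are vector fields
\begin{equation}\label{eq:rs}
\wt X_i=X_i+\sum_j u_{ij}(x,y)\frac{\p}{\p y_j}
\end{equation}
which are \emph{free}: their brackets up to a certain length $r$ span the tangent spaces, and are subject only to skew-symmetry and the Jacobi identity. The lifted system is modeled on the same free nilpotent group at all points. Other proofs were given by H\"ormander and Melin \cite{hm}, by Goodman \cite{goo}, and by Christ, Nagel, Stein and Wainger \cite{cnsw}. In sub-Riemannian geometry the procedure is known as \emph{desingularization} \cite{bel,jea}.

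All of these constructions are local, both in $x$ and in $y$. Freeness is a nonlinear condition on the coefficients in \eqref{eq:rs}, and it is lost when local lifts are patched by a partition of unity. Moreover, paths in $M$ need not lift for all time, and the heat semigroup on $M$ is related to the lifted system only up to error terms.

Global lifting theorems are known when the $X_i$ generate a finite-dimensional Lie algebra. Folland \cite{fol} treated systems that are homogeneous under dilations, and Biagi and Bonfiglioli \cite{bb} developed his method into a construction of global fundamental solutions. Galeotti \cite{gal}, who emphasizes the problem of finding global models, extended it to Lie algebras that are not nilpotent. In each case the lifted fields are invariant vector fields on a Lie group. For a general H\"ormander system, no such group exists.

The purpose of this article is to solve the global lifting problem for arbitrary systems. There is one obvious necessary condition: the system must have \emph{bounded step}, meaning that the brackets of some fixed length $\le s$ span at all points. This is automatic if $M$ is compact. It turns out that nothing else is needed. Assuming $m\ge 2$, our main result (Theorem \ref{th:main}) reads as follows.\medskip

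\noindent{\bf Theorem.} Let $X_1,\ldots,X_m$ be a H\"ormander system of bounded step on a manifold $M$. For every sufficiently large $r$, there is a fiber bundle
\[ \pi\colon \wt M\to M\]
with compact fibers, and there are lifts $\wt X_1,\ldots,\wt X_m$ which are free of step $r$ at every point of $\wt M$. The flows of the $\wt X_i$ preserve a smooth family of probability densities on the fibers.\medskip

The manifold $\wt M$ is a product $\on{O}(M)\times S^1\times N$, where $\on{O}(M)$ is the orthonormal frame bundle and $N$ is a nilmanifold. The Lie algebra of $N$ is a quotient of the free nilpotent Lie algebra by a subspace $\h$ of its top layer. We couple the factors by rapidly oscillating coefficients, chosen so that the elements of $\h$, which vanish on $N$, evaluate to a frame of $\on{O}(M)\times S^1$. Products with a nilpotent group also occur in the local proof in \cite{cnsw}. The use of separate frequencies to single out brackets is borrowed from control theory, where it was developed by Kurzweil and Jarn\'{\i}k \cite{kj} and by Liu and Sussmann (see \cite{liu}) for the approximation of trajectories.

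Since the fibers are compact and their measure is preserved, the passage from $\wt M$ to $M$ involves no error terms. We will see that $\pi$ maps sub-Riemannian balls onto balls of the same radius, and that the two sub-Laplacians are related by
\[ F(\Delta)=\pi_*\circ F(\wt\Delta)\circ \pi^*\]
for all bounded Borel functions $F$. \medskip

In the local theorem one may take $r=s$, while our construction raises the step. We give an example on the $5$-torus showing that the theorem above is false for $r=s$. If non-compact fibers are allowed, however, the step can be kept: there is always a free lift of step $s$ to the total space of a vector bundle over $M$ (Theorem \ref{th:minimal}). This second result is obtained by combining Goodman's construction with a flexibility theorem of Gromov.\medskip

For operators with a drift term, one assigns weight $2$ to the drift and weight $1$ to the other vector fields. Weights cause no additional difficulty, and we will allow them from the outset.

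\section{H\"ormander systems and nilmanifolds}
This section fixes the terminology. Manifolds are smooth, second countable and without boundary.

\subsection{Free systems}
Fix $m\ge 2$ and integer weights
\begin{equation}\label{eq:weights} 1=w_1=w_2\le w_3\le \cdots\le w_m.\end{equation}
In the introduction, all weights were equal to $1$. A system with fewer than two vector fields of weight $1$ may be brought into the form \eqref{eq:weights} by adding zero vector fields.

Let $\f=\bigoplus_{k\ge 1}\f_k$ be the free Lie algebra on generators $e_1,\ldots,e_m$, graded so that $e_i\in \f_{w_i}$. We write $\f_{\le r}$ and $\f_{>r}$ for the sums of the indicated components. A \emph{system} on $M$ is an $m$-tuple $X=(X_1,\ldots,X_m)$ of smooth vector fields. It determines a Lie algebra morphism $\ell\mapsto \ell(X)$ from $\f$ to the vector fields on $M$, and hence linear maps
\begin{equation}\label{eq:ev} \f_{\le r}\to T_xM,\ \ \ell\mapsto \ell(X)|_x.\end{equation}

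\begin{definition}
The system $X$ is a \emph{H\"ormander system of step $\le r$} if \eqref{eq:ev} is surjective for all $x\in M$. It is \emph{free of step $r$} if \eqref{eq:ev} is an isomorphism for all $x\in M$.
\end{definition}

Freeness is unaffected by a triangular change of generators.

\begin{lemma}\label{lem:gauge}
Let $X_i'=\sum_{j\le i}a_{ij}X_j$, where the $a_{ij}$ are smooth functions and the $a_{ii}$ have no zeros. Then $X$ is free of step $r$ if and only if $X'$ is free of step $r$.
\end{lemma}
\begin{proof}
Let $\ca F_k$ be the $C^\infty(M)$-module generated by all $\ell(X)$ with $\ell\in\f_{\le k}$, and define $\ca F_k'$ similarly. We have $[\ca F_k,\ca F_l]\subseteq \ca F_{k+l}$ by the Leibniz rule, and $X_i'\in \ca F_{w_i}$ by \eqref{eq:weights}. Hence $\ca F'_k\subseteq \ca F_k$. The inverse of $(a_{ij})$ is again triangular, so equality holds. Finally, $X$ is free of step $r$ if and only if $\dim M=\dim\f_{\le r}$ and $\ca F_r$ spans every tangent space.
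\end{proof}

\subsection{Lifts}
A \emph{lift} of $X$ is a surjective submersion $\pi\colon \wt M\to M$, together with a system $\wt X$ on $\wt M$ such that $\wt X_i$ is $\pi$-related to $X_i$ for all $i$. Then $\ell(\wt X)$ is $\pi$-related to $\ell(X)$ for all $\ell\in\f$. In particular, if $X$ has a free lift of step $r$, then $X$ is a H\"ormander system of step $\le r$.

Suppose $\pi$ is a fiber bundle with compact fibers. The local flows of the $\wt X_i$ map fibers to fibers. We call the lift \emph{measure preserving} if they preserve a smooth family of positive densities $\nu_x$ of total mass $1$ on the fibers $\pi^{-1}(x)$. A positive density $\mu$ on $M$ combines with the $\nu_x$ to a density $\wt\mu$ on $\wt M$, and the condition says that
\begin{equation}\label{eq:div} \on{div}_{\wt\mu}(\wt X_i)=\pi^*\on{div}_\mu(X_i).\end{equation}
It is unchanged if one adds to $\wt X_i$ a vertical vector field which is divergence free on each fiber.

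\begin{example}
The Grushin system $X_1=\p_x,\ X_2=\sin x\,\p_y$ on the $2$-torus has step $\le 2$. The vector fields
\[ \wt X_1=\p_x,\ \ \ \wt X_2=\sin x\,\p_y+\cos x\,\p_z\]
on the $3$-torus form a measure preserving lift, which is free of step $2$.
\end{example}

\subsection{Nilmanifolds}\label{subsec:nil}
Call an element of $\f$ \emph{rational} if it is a rational linear combination of iterated brackets of the $e_i$. Let $r\ge 2$, and let $\h\subseteq\f_r$ be a subspace spanned by rational elements. Then $\h+\f_{>r}$ is a graded ideal, and
\[ \g=\f/(\h+\f_{>r})\]
is a graded nilpotent Lie algebra with a rational structure. Let $G$ be the simply connected Lie group integrating $\g$, and let $\theta=(\theta_1,\theta_2)\colon G\to \R^2$ be the group morphism whose differential takes $e_1,e_2$ to the standard basis and the other generators to zero.

By Malcev's theorem \cite[Theorem 2.12]{rag}, $G$ has a cocompact lattice consisting of exponentials of rational elements. Passing to a subgroup of finite index, we may assume that its image under $\theta$ lies in $\Z^2$. Applying the automorphism which acts as $(2\pi)^k$ in degree $k$, we obtain a cocompact lattice $\Gamma$ with $\theta(\Gamma)\subseteq 2\pi\Z^2$. Put
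\[ N_\h=\Gamma\backslash G.\]
The left-invariant vector fields defined by the $e_i$ descend to a system $Y$ on $N_\h$. These vector fields preserve the invariant probability measure. For $\ell\in\f_{\le r}$, the vector field $\ell(Y)$ has a zero if and only if $\ell\in\h$. The map $\theta$ descends to
\[ \theta\colon N_\h\to \T^2=(\R/2\pi\Z)^2,\]
and $Y_i$ is $\theta$-related to $\p_i$, where we put $\p_i=\p/\p\theta_i$ for $i=1,2$ and $\p_i=0$ for $i>2$.

\section{Lifts with compact fibers}
Our aim in this section is the following result.

\begin{theorem}\label{th:main}
Let $X$ be a H\"ormander system of step $\le s$ on a manifold $M$ of dimension $n$. There is a number $r_0$, depending only on $n$, $s$ and the weights, such that for every $r\ge r_0$ the system $X$ has a measure preserving lift, with compact fibers, which is free of step $r$. One may take
\[ \wt M=\on{O}(M)\times S^1\times N_\h\]
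for a suitable subspace $\h\subseteq \f_r$.
\end{theorem}

\subsection{Criterion for freeness}
Let $P$ be a manifold of dimension $d$, and let $V_1,\ldots,V_m$ be vector fields on $P\times\T^2$ which are tangent to the first factor. Consider the system
\begin{equation}\label{eq:A} A_i=\p_i+V_i.\end{equation}
For $\ell\in\f_r$ with $r\ge 2$, the vector field $\ell(A)$ is again tangent to the first factor. Using the map $\theta$, we may also regard the $V_i$ as vector fields on $P\times N_\h$, for any $\h$.

\begin{lemma}\label{lem:criterion}
Suppose $\ell_1,\ldots,\ell_d\in \f_r$, $r\ge 2$, are rational elements such that $\ell_1(A),\ldots,\ell_d(A)$ form a basis of $T_pP$ at every point $(p,\theta)$. Let $\h$ be their span. Then the system
\[ X_i'=Y_i+V_i\]
on $P\times N_\h$ is free of step $r$.
\end{lemma}
\begin{proof}
The $\ell_\alpha$ are linearly independent, so $\dim(P\times N_\h)=\dim\f_{\le r}$. The system $X'$ is a lift of $Y$ under the projection to $N_\h$, and a lift of $A$ under $\on{id}\times\theta$. Suppose $\ell\in\f_{\le r}$ is such that $\ell(X')$ has a zero. The first projection shows that $\ell\in\h$, and the second one then shows that $\ell=0$.
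\end{proof}

\subsection{The frame bundle}
Lemma \ref{lem:criterion} requires $P$ to be parallelizable. From now on, we choose a Riemannian metric on $M$ and take
\[ P=\on{O}(M)\times S^1,\]
with $t\in\R/2\pi\Z$ the coordinate on the circle. The Levi-Civita connection trivializes the tangent bundle of $\on{O}(M)$; fix a global frame $Z_1,\ldots,Z_d$ of $TP$.

Let $\ol X_i$ be the horizontal lift of $X_i$, with $\ol X_it=0$, and write $\ol X_c=\sum c_i\ol X_i$ for $c\in\R^m$. We identify the elements $\xi\in\mathfrak{o}(n)$ with their generating vector fields on $P$. All of the vector fields $\ol X_i,\ \xi,\ \p_t$ preserve the normalized Haar measures on the fibers of $P\to M$. We will work with vector fields of the form
\begin{equation}\label{eq:W} W=\ol X_c+\xi+\p_t,\ \ \ \ c\in\R^m,\ \xi\in\mathfrak{o}(n).\end{equation}
Note that $Wt=1$. Let $\ca W$ be the finite set consisting of $\p_t$, the fields $\ol X_i+\p_t$, and the fields $\xi+\p_t$ with $\xi$ ranging over a basis of $\mathfrak{o}(n)$. The nested brackets
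\[ W_I=[W^1,[W^2,\ldots,W^j]\cdots],\ \ \ \ I=(W^1,\ldots,W^j)\in \ca W^j,\]
of length $|I|=j\le s$ span $TP$ everywhere. Indeed, the span of $\ca W$ contains the vertical directions, and the brackets of the $\ol X_i+\p_t$ project to those of the $X_i$.

\subsection{A small parameter}
If $M$ is compact, the parameter $\eps$ below may be taken to be a small constant. In general it has to decay at infinity, and we need to keep track of its derivatives. We therefore put
\[ \eps=e^{-1/\rho},\]
where $\rho$ is a positive smooth function on $M$, pulled back to $P$. The function $\rho$ will be chosen at the end of the proof, and is treated as a variable until then.

A \emph{tame function} on $P$ is a polynomial in $\rho^{-1}$ and the derivatives $Z_{\alpha_1}\cdots Z_{\alpha_k}\rho$, $k\ge 1$, whose coefficients are smooth functions on $P$ that do not depend on $\rho$. Tame functions on $P\times\T^2$ are defined in the same way, with coefficients in $C^\infty(P\times \T^2)$. Tame functions form an algebra, which is stable under differentiation. The functions $Z_\alpha\log\eps=\rho^{-2}Z_\alpha\rho$ are tame.

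\begin{lemma}\label{lem:small}
Given finitely many tame functions $T$ on $P\times\T^2$ and a number $\eta>0$, one can choose $\rho$ so that all of them satisfy $|\eps T|\le \eta$ everywhere.
\end{lemma}
\begin{proof}
The fibers of $P\times\T^2\to M$ are compact. Hence there are an integer $k$ and a continuous function $C>0$ on $M$ with the following property: if $\rho$ and its $Z$-derivatives of order $\le k$ are bounded by $1$ in absolute value, then $|T|\le C\rho^{-k}$ for each of the given $T$. Since $\eps\le (k+1)!\,\rho^{k+1}$, it suffices to have these bounds together with
\[ (k+1)!\,C\rho\le\eta.\]
Let $\tau_1,\tau_2,\ldots$ be a locally finite partition of unity on $M$, with compact supports. Choose constants $a_\nu>0$ so small that $a_\nu\tau_\nu$ satisfies each of the required inequalities with the right hand side multiplied by $2^{-\nu}$. Then $\rho=\sum a_\nu\tau_\nu$ has the desired properties.
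\end{proof}

\subsection{Sums of brackets}
Put $\delta=\eps^6$. By a \emph{basic bracket of length $j$} we mean a vector field
\begin{equation}\label{eq:basic} [\delta\phi_1W^1,[\delta\phi_2W^2,\ldots,\delta\phi_jW^j]\cdots],\end{equation}
where $W^1,\ldots,W^j\in\ca W$, and $\phi_1,\ldots,\phi_j$ are tame functions on $P$.

\begin{lemma}\label{lem:brackets}
Let $j\ge s$, and let $Z$ be a smooth vector field on $P$. Then $\delta^jZ$ is a finite sum of basic brackets of length $j$, identically in $\rho$. The number of summands is bounded in terms of $j,m,n$.
\end{lemma}
\begin{proof}
Let $\ca B_j$ be the vector space of finite sums of basic brackets of length $j$. Let $\ca D_j$ be the space of linear combinations of the $W_I$, $|I|\le j$, with tame coefficients. For $j\ge s$, it contains all smooth vector fields. We prove by induction on $j\ge 1$ that
\[ \delta^j\ca D_j\subseteq \ca B_j.\]
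The case $j=1$ holds by definition. Let $j\ge 2$. For $W\in\ca W$ and any vector field $U$, the Leibniz rule together with $Wt=1$ gives
\begin{equation}\label{eq:identity}
[\delta\cos t\ W,\ \sin t\ U]-[\delta\sin t\ W,\ \cos t\ U]=\delta\, U+\delta\,(Ut)\,W.
\end{equation}
If $U\in\delta^{j-1}\ca D_{j-1}$, then the left hand side lies in $\ca B_j$, by induction. Taking $U=\frac12\delta^{j-1}\phi W$, we find that $\delta^j\phi W\in\ca B_j$ for all tame $\phi$. For general $U\in\delta^{j-1}\ca D_{j-1}$, the last term in \eqref{eq:identity} is of this form, and hence $\delta U\in \ca B_j$. This shows $\delta^j\ca D_{j-1}\subseteq\ca B_j$. Finally, for $|I|=j-1$ and tame $\phi$, we have
\[ \delta^j\phi\,[W,W_I]-[\delta W,\ \delta^{j-1}\phi W_I]\in\delta^j\ca D_{j-1},\]
since the derivatives of $\log\delta$ are tame. The second bracket lies in $\ca B_j$ by induction, so that $\delta^j\phi[W,W_I]\in\ca B_j$. The number of terms produced in each of these steps depends only on $j$ and on the cardinality of $\ca W$.
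\end{proof}

Fix $j\in\{s,s+1\}$, and write each of $\delta^jZ_1,\ldots,\delta^jZ_d$ as a sum of basic brackets of length $j$. List all entries $\delta\phi W$ of all of these brackets, and assign six consecutive integers to each entry. Let $1,\ldots,K$ be the integers used. The number $K$ is bounded in terms of $s,m,n$.

\begin{lemma}\label{lem:modes}
There are tame functions $\psi_k$ on $P$, and vector fields
\[ W_k=\ol X_{c_k}+\zeta_k,\ \ \ \ \zeta_k\in \p_t+\mathfrak{o}(n),\ \ \ \ k=1,\ldots,K,\]
where the vectors $c_k\in\R^m$ satisfy
\begin{equation}\label{eq:constraint} c_{k,1}+k\,c_{k,2}=0,\end{equation}
such that each entry $\delta\phi W$ equals $\sum\pm\,\delta\psi_k^2W_k$, the sum being over the six integers assigned to it.
\end{lemma}
\begin{proof}
Since $\phi=(\frac{\phi+1}{2})^2-(\frac{\phi-1}{2})^2$, it suffices to write a given vector field \eqref{eq:W} as $W_k+W_{k+1}-W_{k+2}$, for prescribed $k$. The hyperplanes \eqref{eq:constraint} for $k$ and $k+1$ are distinct, so we may write $c=c_k+c_{k+1}$. Take
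\[ W_k=\ol X_{c_k}+\xi+\p_t,\ \ \ \ W_{k+1}=\ol X_{c_{k+1}}+\p_t,\ \ \ \ W_{k+2}=\p_t.\qedhere\]
\end{proof}
The condition \eqref{eq:constraint} will only be used to make the lift measure preserving.

\subsection{The oscillating system}
We now give each $W_k$ its own frequency. On $P\times\T^2$, define
\[ \chi_k=\theta_1+k\theta_2+t,\ \ \ \ h_k=\psi_k\sin\chi_k,\ \ \ \ g_k=\p_1h_k=\psi_k\cos\chi_k.\]
Let $\beta=(\beta_1,\ldots,\beta_m)$ be the $\R^m$-valued function
\begin{equation}\label{eq:beta} \beta=\sum_k g_k\,c_k+\eps^2\sum_k(\zeta_kh_k)\,(1,0,\ldots,0),\end{equation}
and put $b=1-\eps\beta_m$. We restrict attention to those $\rho$ for which $b\ge\frac12$, and define the system \eqref{eq:A} by
\begin{equation}\label{eq:V}
\begin{split}
V_i&=\eps^2\,\ol X_i\ \ \ \ \ \ (i<m),\\
V_m&=\eps^2\,\ol X_m+b^{-1}\eps^3\Big(\sum_i\beta_i\ol X_i+\sum_kg_k\zeta_k\Big).
\end{split}
\end{equation}

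The symbol $O(\eps^a)$ will stand for any vector field $\eps^a\sum_\alpha T_\alpha Z_\alpha$, where the $T_\alpha$ are polynomials in $\eps$ and $b^{-1}$ whose coefficients are tame functions on $P\times\T^2$. The algebra of such polynomials is stable under differentiation. Consequently,
\begin{equation}\label{eq:rules} \p_i\,O(\eps^a)=O(\eps^a),\ \ \ \ [O(\eps^a),O(\eps^{a'})]=O(\eps^{a+a'}).\end{equation}
Here $\p_i$ acts on the coefficients, or equivalently by the Lie bracket. All $V_i$ are $O(\eps^2)$, and since $b^{-1}=1+\eps\beta_mb^{-1}$, we have
\begin{equation}\label{eq:Vm} V_m=\eps^2\,\ol X_m+\eps^3\sum_k g_kW_k+O(\eps^4).\end{equation}

\begin{lemma}\label{lem:extract}
For $1\le k\le K$ and every integer $a\ge 0$, there is a rational element $q_{k,a}\in\f$, independent of $\rho$ and homogeneous of degree $2(K+w_m+a)+1$, such that
\[ q_{k,a}(A)=\delta\,\psi_k^2\,W_k+O(\eps^7).\]
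\end{lemma}
\begin{proof}
The vector fields $\eps^2\ol X_i$ do not depend on $\theta$. Hence \eqref{eq:rules} and \eqref{eq:Vm} give
\[ [A_1,A_m]=\p_1V_m-\p_mV_1+[V_1,V_m]=\eps^3\sum_l(\p_1g_l)\,W_l+O(\eps^4).\]
Furthermore, if $U=O(\eps^3)$ then $[A_i,U]=\p_iU+O(\eps^5)$. To leading order, further brackets with $A_1,A_2$ thus act as the derivatives $\p_1,\p_2$. On the function $g_k$ and its $\theta$-derivatives, the operator $\p_2-l\p_1$ agrees with $(k-l)\p_1$. In particular, it annihilates $g_l$ and its $\theta$-derivatives. We therefore define
\[ u_{k,a}=\ad_{e_1}^a\ \prod_{l\ne k}\frac{\ad_{e_2}-l\ad_{e_1}}{k-l}\ [e_1,e_m],\]
where the product is over $l\in\{1,\ldots,K\}$, $l\neq k$, in increasing order. This element is rational and homogeneous of degree $K+w_m+a$, and
\[ u_{k,a}(A)=\eps^3(\p_1^{K+a}g_k)\,W_k+O(\eps^4).\]
Write $f=\eps^3\psi_k$ and $\chi=\chi_k+(K+a)\pi/2$. The leading terms of $u_{k,a}(A)$ and $u_{k,a+1}(A)$ are $f\cos\chi\ W_k$ and $-f\sin\chi\ W_k$, respectively. In their bracket the derivatives of $f$ cancel, as in Nash's spiral construction \cite{nas}:
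\[ [-f\sin\chi\ W_k,\ f\cos\chi\ W_k]=f^2\,(W_k\chi)\,W_k=\delta\,\psi_k^2\,W_k.\]
Hence $q_{k,a}=[u_{k,a+1},u_{k,a}]$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:frame}
Let $r=j(2K+2w_m+1)+2a$, with $a\ge 0$ an integer. There are rational elements $\ell_1,\ldots,\ell_d\in\f_r$, and a choice of $\rho$ with $b\ge\frac12$, such that $\ell_1(A),\ldots,\ell_d(A)$ form a basis of $T_pP$ at every point $(p,\theta)$.
\end{proposition}
\begin{proof}
Consider the chosen expression of $\delta^jZ_\alpha$ as a sum of basic brackets \eqref{eq:basic}, with each entry written as in Lemma \ref{lem:modes}. Replace $\delta\psi_k^2W_k$ with $q_{k,a}$ in the first entry of each bracket, and with $q_{k,0}$ in the remaining entries. The result is a rational element $\ell_\alpha\in\f_r$, independent of $\rho$. By Lemma \ref{lem:extract} and \eqref{eq:rules},
\[ \ell_\alpha(A)=\eps^{6j}\Big(Z_\alpha+\eps\sum_{\gamma}T_{\alpha\gamma}Z_\gamma\Big),\]
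where the $T_{\alpha\gamma}$ are polynomials in $\eps$ and $b^{-1}$ with tame coefficients. Similarly, $\beta_m$ is a polynomial in $\eps$ with tame coefficients. Apply Lemma \ref{lem:small} to all of these coefficients, and recall that $0<\eps<1$. For sufficiently small $\eta$ we obtain $|\eps\beta_m|\le\frac12$, hence $b\ge \frac12$, and then $|\eps T_{\alpha\gamma}|\le\frac{1}{2d}$. The matrix $1+\eps T$ is therefore invertible everywhere.
\end{proof}

\subsection{Construction of the lift}
It remains to change the generators, in such a way that they project to the given vector fields.

\begin{proof}[Proof of Theorem \ref{th:main}]
The numbers $r$ in Proposition \ref{prop:frame} have the same parity as $j$. Using both $j=s$ and $j=s+1$, we obtain all integers $r\ge r_0$, where $r_0$ depends only on $n,s$ and the weights. Given such an $r$, choose $\ell_1,\ldots,\ell_d$ and $\rho$ as in the proposition, and let $\h$ be the span of the $\ell_\alpha$. By Lemma \ref{lem:criterion}, the system $X_i'=Y_i+V_i$ on $\wt M=P\times N_\h$ is free of step $r$. Define
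\[ \wt X_i=\eps^{-2}X_i'\ \ \ (i<m),\ \ \ \ \ \ \wt X_m=\eps^{-2}\Big(b\,X'_m-\eps\sum_{i<m}\beta_iX_i'\Big).\]
By Lemma \ref{lem:gauge}, this system is again free of step $r$. Substituting \eqref{eq:V} and $b=1-\eps\beta_m$, the terms $\beta_i\ol X_i$ cancel, and we are left with
\begin{equation}\label{eq:lift}
\begin{split}
\wt X_i&=\ol X_i+\eps^{-2}Y_i\ \ \ \ \ \ (i<m),\\
\wt X_m&=\ol X_m+\eps^{-2}Y_m+R,\ \ \ \ \ \ R=\eps\sum_kg_k\zeta_k-\eps^{-1}\sum_{i=1}^m\beta_iY_i.
\end{split}
\end{equation}
The vector fields $Y_i$ and $\zeta_k$ are vertical for $\pi\colon\wt M\to M$. Hence $\wt X$ is a lift of $X$.

Equip the fibers of $\pi$ with the product of the normalized Haar measure and the invariant probability measure on $N_\h$. These measures are preserved by the $\ol X_i$, and also by the $\eps^{-2}Y_i$ since $\eps$ is constant on the fibers. By \eqref{eq:beta} and \eqref{eq:constraint},
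\[ \sum_iY_i\beta_i=\sum_k(c_{k,1}+k\,c_{k,2})\,\p_1g_k+\eps^2\sum_k\p_1\zeta_kh_k=\eps^2\sum_k\zeta_kg_k.\]
The fiberwise divergence of $R$ is therefore
\[ \eps\sum_k\zeta_kg_k-\eps^{-1}\sum_iY_i\beta_i=0.\]
This shows that the lift is measure preserving.
\end{proof}

\begin{remark}
If $M$ is parallelizable, the same proof works with $P=M\times S^1$. For $M=\R^n$ we may then pass to the universal cover. We conclude that every H\"ormander system of bounded step on $\R^n$ has a free lift of the form \eqref{eq:rs}, defined on all of a Euclidean space, in which $\wt X_i$ is complete whenever $X_i$ is complete. No homogeneity or growth conditions are needed.
\end{remark}

\begin{remark}
If $M$ is compact and real analytic, and the $X_i$ are real analytic, then the lift may be taken to be real analytic. It suffices to use an analytic metric, an analytic frame $Z_\alpha$ and a constant $\rho$, and to expand the $Z_\alpha$ in the $W_I$ with the coefficients of least Euclidean norm.
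\end{remark}

\section{Lifts of minimal step}
Let $X$ be a H\"ormander system of step $\le r$. In this section we take $\g=\f/\f_{>r}$, identified with $\f_{\le r}$ as a vector space and equipped with an inner product. The kernels of the maps \eqref{eq:ev} form a subbundle
\[ E\subseteq M\times\g,\]
whose total space has the same dimension as $\g$.

\begin{theorem}\label{th:minimal}
Every H\"ormander system of step $\le r$ has a lift to the total space of $E\to M$ which is free of step $r$.
\end{theorem}

We first construct local lifts depending smoothly on the base point, following the method of Goodman \cite{goo}. These are then made global by an $h$-principle.

\subsection{A family of local lifts}
Regard $\g$ as a group, using exponential coordinates, and let $Y_i$ be the left-invariant vector field defined by $e_i$. The grading of $\g$ assigns a weighted degree to polynomials on $\g$, and $Y_i$ lowers this degree by $w_i$. We say that a germ of a function at $0\in\g$ has \emph{order $>a$} if its Taylor series has no terms of weighted degree $\le a$.

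For $x\in M$ and small $\xi\in\g$, let $\pi_x(\xi)$ be the image of $x$ under the time one flow of $\xi(X)$. The differential of $\pi_x$ at $0$ is the map \eqref{eq:ev}, so $\pi_x$ is a submersion near $0$.

\begin{lemma}\label{lem:local}
There are germs of vector fields $X_i^x$ at $0\in\g$, depending smoothly on $x$, such that $X^x_i$ is $\pi_x$-related to $X_i$, and $\ell(X^x)|_0=\ell$ for all $\ell\in\f_{\le r}$.
\end{lemma}
\begin{proof}
For $h\in C^\infty(M)$, define a linear functional on the enveloping algebra of $\f$ by $\lambda_h(u)=(u(X)h)(x)$. Note that $\lambda_h(ue_i)=\lambda_{X_ih}(u)$. The part of weighted degree $a$ in the Taylor series of $h\circ\pi_x$ is $\lambda_h((e^\xi)_a)$, where $(e^\xi)_a$ is the component of degree $a$ of the exponential series. Modulo elements of degree $>r$, the group law of $\g$ is given by multiplication of exponentials. Hence
\[ Y_i\,(e^\xi)_{a+w_i}=(e^\xi)_a\,e_i\ \ \ \mbox{ for }a+w_i\le r.\]
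It follows that $(X_ih)\circ\pi_x-Y_i(h\circ\pi_x)$ has order $>r-w_i$. That is, the section
\[ S_i=X_i\circ\pi_x-d\pi_x(Y_i)\]
of $\pi_x^*TM$ has coefficients of order $>r-w_i$. Let $\sigma$ be the right inverse of $d\pi_x$ whose range is orthogonal to the kernel, and put $X_i^x=Y_i+\sigma(S_i)$. This vector field is $\pi_x$-related to $X_i$, and depends smoothly on $x$.

The difference $X_i^x-Y_i$ takes every function to a function of order $>r-w_i$. By induction on $k$, the operator
\[ X^x_{i_1}\cdots X^x_{i_k}-Y_{i_1}\cdots Y_{i_k}\]
takes every function to a function of order $>r-w_{i_1}-\cdots-w_{i_k}$. If the total weight is at most $r$, such a function vanishes at $0$. Thus $\ell(X^x)|_0=\ell(Y)|_0=\ell$ for $\ell\in\f_{\le r}$.
\end{proof}

\subsection{Globalization}
We will use the following case of Gromov's main flexibility theorem \cite[Section 2.2.3]{gro}. In his terminology, the solutions of an open relation form a microflexible sheaf, and the zero section of a vector bundle of positive rank is sharply movable by fiber preserving diffeotopies.

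\begin{theorem}[Gromov]\label{th:gromov}
Let $E\to M$ be a vector bundle of positive rank. Let $\ca L\to E$ be a fiber bundle with a natural action of the local diffeomorphisms of $E$ covering the identity of $M$, and let $\ca R\subseteq J^k\ca L$ be an open invariant subset. If $\ca R\to E$ has a continuous section near the zero section of $E$, then $\ca L$ has a smooth section near the zero section whose $k$-jets lie in $\ca R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:minimal}]
If $E$ has rank zero, then $X$ is already free. Otherwise, let $\ca L\to E$ be the affine bundle of $m$-tuples of tangent vectors projecting to $X_1,\ldots,X_m$. Its sections are the lifts of $X$. Let $\ca R\subseteq J^{r-1}\ca L$ be the set of jets of lifts for which the evaluation map $\f_{\le r}\to T_vE$ at the base point $v$ is an isomorphism. This set is open, and invariant under diffeomorphisms covering the identity of $M$.

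Let $\on{pr}_y\colon\g\to E_y$ be the orthogonal projection. The map
\[ \Phi_x(\xi)=\big(\pi_x(\xi),\ \on{pr}_{\pi_x(\xi)}\xi\big)\in E\]
covers $\pi_x$, and its differential at $0$ is the isomorphism $\xi\mapsto(\xi(X)|_x,\on{pr}_x\xi)$. By Lemma \ref{lem:local}, the jet of $(\Phi_x)_*X^x$ at the origin of $E_x$ lies in $\ca R$, and depends smoothly on $x$. This defines a section of $\ca R$ along the zero section, which extends to a neighborhood since $\ca R$ is open.

Theorem \ref{th:gromov} gives a free lift on an open neighborhood of the zero section. For a suitable positive function $\eta$ on $M$, the map $v\mapsto \eta\, v/\sqrt{1+|v|^2}$ embeds $E$ as an open subset of this neighborhood. Pulling back under this map, we obtain a free lift on all of $E$.
\end{proof}

\begin{remark}
The proof gives no information on completeness of the lifted vector fields. The applications in the next section depend on Theorem \ref{th:main}.
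\end{remark}

\section{Application: sub-Riemannian manifolds}
In this section all weights are equal to $1$, and $M$ is connected. Let $X$ be a H\"ormander system of bounded step, and let $\pi\colon\wt M\to M$ be a lift as in Theorem \ref{th:main}. Replacing $\wt M$ with one of its components, and renormalizing the fiber measures, we may assume that $\wt M$ is connected.

\subsection{Global desingularization}
The system $X$ defines a sub-Riemannian distance on $M$: the distance of two points is the infimum of $\int_0^1|u(\tau)|\,d\tau$ over all paths joining them and satisfying
\begin{equation}\label{eq:control} \dot\gamma(\tau)=\sum_i u_i(\tau)X_i|_{\gamma(\tau)},\ \ \ \ u\in L^\infty([0,1],\R^m).\end{equation}
Every sub-Riemannian structure, including those of varying rank, arises in this way from a finite system \cite[Chapter 3]{abb}. The structure is \emph{equiregular} if for each $k$, the span of the brackets of length $\le k$ has constant dimension. A map of metric spaces is a \emph{submetry} if it maps every open ball onto the open ball of the same radius around the image of the center.

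\begin{theorem}
Every sub-Riemannian manifold $M$ of bounded step is the image, under a proper smooth submetry, of an equiregular sub-Riemannian manifold $\wt M$ whose tangent cones are all isometric to the same free Carnot group. If $M$ is compact, or complete, then so is $\wt M$.
\end{theorem}
\begin{proof}
The system $\wt X$ is free, hence equiregular. Its nilpotent approximation at any point is the free Carnot group of rank $m$ and step $r$ with its standard generators, and this is the metric tangent cone \cite{bel}.

A solution of \eqref{eq:control} for $\wt X$ projects to a solution for $X$ with the same control $u$. Conversely, given a solution $\gamma$ for $X$ and a point above $\gamma(0)$, solve the equation for $\wt X$ with the same control. The solution projects to $\gamma$ by uniqueness. It stays in the compact set $\pi^{-1}(\gamma([0,1]))$, and so exists on all of $[0,1]$. Hence $\pi$ is a submetry. The last claim follows since $\pi$ is proper and does not increase distances.
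\end{proof}

\subsection{Sub-Laplacians}
Fix a smooth positive density $\mu$ on $M$, with corresponding density $\wt\mu$ on $\wt M$. Let $\Delta$ and $\wt\Delta$ be the Friedrichs extensions of $\sum X_i^*X_i$ and $\sum\wt X_i^*\wt X_i$. Integration over the fibers,
\[ (\pi_*f)(x)=\int_{\pi^{-1}(x)}f\,d\nu_x,\]
is adjoint to $\pi^*$, and $\pi_*\pi^*=\on{id}$. On every $L^p$-space, $\pi^*$ is an isometry and $\pi_*$ is a contraction.

\begin{proposition}
The range of $\pi^*$ in $L^2(\wt M)$ reduces $\wt\Delta$, and for every bounded Borel function $F$,
\[ F(\wt\Delta)\,\pi^*=\pi^*F(\Delta),\ \ \ \ \ F(\Delta)=\pi_*\,F(\wt\Delta)\,\pi^*.\]
In particular, eigenfunctions of $\Delta$ pull back to eigenfunctions of $\wt\Delta$, and
\[ \|F(\Delta)\|_{L^p\to L^q}\le\|F(\wt\Delta)\|_{L^p\to L^q}\ \ \ \ (1\le p,q\le\infty).\]
\end{proposition}
\begin{proof}
Since $\pi$ is proper, both $\pi^*$ and $\pi_*$ preserve smooth functions of compact support. We have $\wt X_i\pi^*=\pi^*X_i$, and by \eqref{eq:div} also $\wt X_i^*\pi^*=\pi^*X_i^*$. Taking adjoints, $\pi_*\wt X_i=X_i\pi_*$. Hence $\pi^*$ and $\pi_*$ are bounded maps between the domains of the closed quadratic forms $Q,\wt Q$ of the two operators, and
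\[ \wt Q(\pi^*f,g)=Q(f,\pi_*g).\]
It follows that $\pi^*$ takes the domain of $\Delta$ into that of $\wt\Delta$, with $\wt\Delta\pi^*=\pi^*\Delta$. Thus $\pi^*$ intertwines the resolvents, and therefore all bounded Borel functions of the two operators. The remaining claims are immediate.
\end{proof}

\section{Example: a system of step $2$ on the $5$-torus}
We conclude by showing that the step in Theorem \ref{th:main} cannot, in general, be that of the given system. Let $M=(\R/2\pi\Z)^5$, with coordinates $x_1,\ldots,x_4,z$, and consider the vector fields of weight $1$
\[ X_1=\cos z\ \p_{x_1}+\sin z\ \p_{x_2},\ \ \ \ X_2=\cos 2z\ \p_{x_3}+\sin 2z\ \p_{x_4},\ \ \ \ X_3=\p_z.\]
Then $[X_1,X_2]=0$, while
\begin{equation}\label{eq:five} X_1,\ \ X_2,\ \ X_3,\ \ [X_3,X_1],\ \ [X_3,X_2]\end{equation}
form a frame. Thus $X$ is a H\"ormander system of step $2$. By Theorem \ref{th:minimal}, it has a free lift of step $2$ to $M\times\R$.

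\begin{proposition}
The system $X$ has no measure preserving lift with compact fibers which is free of step $2$.
\end{proposition}
\begin{proof}
Suppose $\wt X$ is such a lift. Then $\dim\wt M=6$, and $U=[\wt X_1,\wt X_2]$ is a nowhere vanishing vertical vector field. It orients the fibers, so that the densities $\nu_x$ become $1$-forms. Let $\alpha$ be the $1$-form on $\wt M$ which restricts to $\nu_x$ on the fibers, and which vanishes on the five vector fields obtained from \eqref{eq:five} by replacing $X$ with $\wt X$.

If $Z$ is one of these five vector fields, then its flow preserves the forms $\nu_x$, and hence $d\alpha(Z,U)=(\ca L_Z\alpha)(U)=0$. Thus $\iota_Ud\alpha=0$. Consider the $2$-form
\[ \Omega=\pi_*(d\alpha\wedge\alpha)\]
on $M$, obtained by integration over the fibers. It is closed, since $\iota_U(d\alpha\wedge d\alpha)=0$. Its value on $X_1,X_2$ is the fiber average of
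\[ d\alpha(\wt X_1,\wt X_2)=-\alpha(U)<0.\]
We have $(X_1,X_2)=(\p_{x_1},\p_{x_3})$ for $z=0$, and $(X_1,X_2)=(-\p_{x_1},\p_{x_3})$ for $z=\pi$. The integrals of $\Omega$ over the tori
\[ \{x_2=x_4=0,\ z=0\},\ \ \ \ \{x_2=x_4=0,\ z=\pi\},\]
both oriented by $dx_1\wedge dx_3$, therefore have opposite signs. This is impossible, since the two tori are homologous.
\end{proof}

\begin{remark}
The bound $r_0$ obtained from our proof is large, and we have made no attempt to optimize it. We do not know the least step for which a given system has a free lift with compact fibers.
\end{remark}

\end{document}
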